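\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\va}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Two-sided estimates for the stress concentration]{Two-sided pointwise estimates for the stress concentration between stiff inclusions of arbitrary shape in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stress between two nearly touching rigid inclusions in a possibly anisotropic elastic matrix. In every dimension, and for $C^{1,\mathrm{Dini}}$ inclusions with no symmetry or prescribed gap profile, we determine up to constants the largest gradient that bounded boundary data can produce at each point of the gap. For convex inclusions the answer involves only the mass, barycenter and covariance of the reciprocal gap width. For nonconvex $C^{1,\gamma}$ inclusions we give an explicit formula when $\gamma>1/5$, and show that it fails in the plane when $\gamma\le1/5$. The largest blow-up rate among planar $C^{1,\gamma}$ inclusions at distance $\va$ is $\va^{-(2+\gamma)/(2+2\gamma)}$, and convexity lowers it by exactly the factor $|\ln\va|^{1/2}$.

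\medskip
\noindent{\bf Keywords:} Lam\'e system, rigid inclusions, pointwise estimates, blow-up rates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and problem formulation}
When two stiff inclusions nearly touch, a thin layer of the matrix has to absorb their relative motion, and the stress there can be very large. We ask how large it can be at a given point, for given shapes.

Let $D\subset\R^d$, $d\ge2$, be a bounded $C^2$ domain, and let $D_1,D_2\Subset D$ be domains with disjoint closures. Put
\[
\Omega=D\setminus\overline{D_1\cup D_2},\qquad \Gamma=\partial D_1\cup\partial D_2,\qquad \va=\dist(D_1,D_2).
\]
Let $\CC$ be a constant tensor with $C_{ijkl}=C_{klij}=C_{jikl}$ that is positive definite on symmetric matrices. The main example is the Lam\'e tensor $\CC X=\lambda(\operatorname{tr}X)\mathrm{Id}+\mu(X+X^T)$, with $\mu>0$ and $d\lambda+2\mu>0$. Let $\Psi$ be the space of rigid displacements $x\mapsto\tau+Wx$, $W^T=-W$, with the inner product and norm $\|\cdot\|$ of $L^2(D)$. The displacement $u\in H^1(D;\R^d)$ solves
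\begin{equation}\label{main}
\begin{cases}
\cL u:=\nabla\cdot(\CC\nabla u)=0&\text{in }\Omega,\\
u=r_i\in\Psi&\text{in }D_i,\ i=1,2,\\
\int_{\partial D_i}(\CC\nabla u)n\cdot s\,d\sigma=0&\text{for }s\in\Psi,\ i=1,2,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $n$ is the outer normal of $D_i$, the traction is taken from $\Omega$, and $r_1,r_2$ are unknown. With $a(v,w)=\int_D\CC\nabla v:\nabla w$, the first and third lines mean that $a(u,w)=0$ for all $w\in H^1_0(D)$ that are rigid on each $D_i$.

For inclusions of finite stiffness, Li and Nirenberg \cite{ln} bounded $\nabla u$ independently of $\va$. For rigid, strictly convex $C^{2,\gamma}$ inclusions, Bao, Li and Li \cite{bll,bll2} obtained the upper bounds $\va^{-1/2}$, $|\va\ln\va|^{-1}$ and $\va^{-1}$ for $d=2$, $d=3$ and $d\ge4$. Lower bounds and asymptotics are in \cite{ky,li,lx}. Partially flat gaps and gaps of power type are treated in \cite{hjl,mz}. See \cite{dy} for a survey and \cite{dx} for a related nonlinear scalar problem.

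The starting point of this paper is the work of Chen and Li \cite{cl} on convex $C^{1,\gamma}$ inclusions, $0<\gamma<1$, whose gap is comparable to $\va+|x'|^{1+\gamma}$. They found the upper bounds $\va^{-1/(1+\gamma)}$ for $d=2$ and $\va^{-1}$ for $d\ge3$. Their planar lower bound assumes symmetry and a nonzero blow-up factor. Hao and Zhao \cite{hz} obtained asymptotics and lower bounds in all dimensions for gaps of the same power type. They assume that certain determinants are nonzero, and remark that this is difficult to verify in examples.

We remove the assumptions on profile, symmetry, convexity and nonvanishing. The main difficulty is that a general gap couples the relative translation of the inclusions to their relative rotation. This coupling changes the blow-up rates. It cannot be read off from energy bounds, because two comparable quadratic forms may have inverses that act very differently on a given vector. Our strategy is to characterize the relative motions $r_1-r_2$ that bounded data can produce, and then to expand the stiffness matrix accurately enough to invert it.

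Fix $R_0>0$ and a concave increasing function $\omega$ with $\omega(0)=0$ and $\int_0^1\omega(t)\,dt/t<\infty$. The pair $(D_1,D_2)$ is \emph{admissible} if for $i=1,2$:
\begin{itemize}
\item[(H1)] $\dist(D_i,\partial D)\ge3R_0$, and $D\setminus\overline{D_i}$ is connected;
\item[(H2)] each point of $\partial D_i$ is the origin of orthonormal coordinates in which $D_i\cap B_{R_0}=\{x_d>h(x')\}\cap B_{R_0}$, where $h(0)=0$, $\nabla h(0)=0$, and $\nabla h$ has modulus of continuity $\omega$.
\end{itemize}
If $\omega(t)=Lt^\gamma$ with $0<\gamma\le1$, we speak of a \emph{$C^{1,\gamma}$ pair} and set
\[
\theta=\frac{\gamma}{1+\gamma}.
\]
Positive constants $c,C$ are \emph{universal}: they depend only on $d,D,\CC,R_0,\omega$. The same applies to $O(\cdot)$ and to $f\asymp g$, which means $cg\le f\le Cg$. The shapes may vary with $\va$.

Let $\Omega'=\{x\in\overline\Omega:\dist(x,\partial D)\ge R_0\}$. The best possible pointwise bound for \eqref{main} is
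\[
K(x):=\sup\big\{|\nabla u(x)|:\ \varphi\in C^1(\partial D;\R^d),\ \|\varphi\|_{L^\infty(\partial D)}\le1\big\},\qquad x\in\Omega'.
\]
Put $d_i(x)=\dist(x,D_i)$ and $\delta=d_1+d_2$. Define a measure on $\Gamma$, and its moments, by
\[
d\nu=\frac{d\sigma}{2\delta},\qquad m=\nu(\Gamma),\qquad \bar x=\frac1m\int x\,d\nu,\qquad \Sigma=\int(x-\bar x)\otimes(x-\bar x)\,d\nu .
\]

\begin{theorem}\label{thm-convex}
Let $d\ge2$. For every admissible pair of convex inclusions,
\begin{equation}\label{formula}
K(x)\asymp1+\frac1{\delta(x)}\Big(\frac1m+\big|\Sigma^{-1}(x-\bar x)\big|\Big),\qquad x\in\Omega'.
\end{equation}
\end{theorem}

For convex pairs we use coordinates in which $(0',\va/2)\in\partial D_1$ and $(0',-\va/2)\in\partial D_2$, and we write $g(x')$ for the vertical width of the gap. In the next statement the constants also depend on the stated profile.

\begin{corollary}\label{cor}
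Consider a convex $C^{1,\gamma}$ pair, with $\va$ small.
\begin{itemize}
\item[(i)] If $\gamma<1$ and $g\asymp\va+|x'|^{1+\gamma}$ for $|x'|\le R$, then in this part of the gap
\[
K(x)\asymp\frac{\va^{\theta}+|x_1|}{\va+|x_1|^{1+\gamma}}\quad(d=2),\qquad K(x)\asymp\frac1{\va+|x'|^{1+\gamma}}\quad(d\ge3).
\]
\item[(ii)] If $d=2$, $\gamma=1$, and $g=\va+\kappa_\pm x_1^2$ for $0\le\pm x_1\le R$, with distinct $\kappa_\pm>0$, then $\sup_{\Omega'}K\asymp\va^{-1/2}|\ln\va|$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (i) is the setting of \cite{cl,hz}. The new point there is an unconditional lower bound at every point. It shows that the rotation term $|x_1|$, which appears in the expansion of \cite{hz}, must be added to the pointwise bound in \cite[Theorem 1.1]{cl}. The maximal rate in \cite{cl} is unaffected. Part (ii) shows that the bound $\va^{-1/2}$ of \cite{bll} does not extend to uniformly convex $C^{1,1}$ inclusions.
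\end{remark}

We now drop convexity. For $r\in\Psi$, let $v_r\in H_0^1(D)$ equal $r$ in $D_1$, vanish in $D_2$, and solve $\cL v_r=0$ in $\Omega$. Define $\Lambda(n)\xi\cdot\xi'=\CC(\xi\otimes n):(\xi'\otimes n)$. For the Lam\'e tensor, $\Lambda(n)=\mu|n|^2\mathrm{Id}+(\lambda+\mu)n\otimes n$. The stiffness matrix and its explicit thin-layer approximation are
\[
A(r,s)=a(v_r,v_s),\qquad M(r,s)=\int_\Gamma\Lambda(n)r\cdot s\,d\nu .
\]
We identify a positive definite form $T$ on $\Psi$ with a symmetric operator, and put
\[
K_T(x)=1+\frac1{\delta(x)}\max_{0\ne r\in\Psi}\frac{|r(x)|}{\|Tr\|}.
\]

\begin{theorem}\label{thm-general}
Let $d\ge2$. For every admissible pair, $K\asymp K_A$ in $\Omega'$. Moreover, there is a finite set $\mathcal P$ of vector monomials, independent of the pair, such that for each $x\in\Omega'$ some $\varphi\in\mathcal P$ gives $|\nabla u(x)|\ge cK(x)$.
\end{theorem}

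The next theorem decides when $A$ may be replaced by $M$.

\begin{theorem}\label{thm-threshold}
\begin{itemize}
\item[(i)] If $d\ge2$ and $1/5<\gamma\le1$, then $K\asymp K_M$ in $\Omega'$ for every $C^{1,\gamma}$ pair.
\item[(ii)] Let $d=2$, $0<\gamma\le1/5$, and let $\CC$ be any Lam\'e tensor. For suitable fixed $D,R_0,L$, the quantity $\sup_{\Omega'}K/K_M$ is unbounded over $C^{1,\gamma}$ pairs.
\end{itemize}
\end{theorem}

Finally, we find the worst planar blow-up rate when only the regularity is known.

\begin{theorem}\label{thm-rates}
Let $d=2$, $0<\gamma\le1$, and let $\va$ be small. Then
\begin{align}
\sup_{\Omega'}K&\le C\va^{-\frac{2+\gamma}{2+2\gamma}}&&\text{for every $C^{1,\gamma}$ pair},\label{rate1}\\
\sup_{\Omega'}K&\le C\va^{-\frac{2+\gamma}{2+2\gamma}}|\ln\va|^{-1/2}&&\text{for every convex $C^{1,\gamma}$ pair}.\label{rate2}
\end{align}
For suitable fixed $D,R_0,L$ and every small $\va$, each bound is attained up to a universal factor by a pair, depending on $\va$, in the corresponding class.
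\end{theorem}

Section \ref{s2} lists the main ingredients and deduces Theorems \ref{thm-convex}, \ref{thm-general} and \ref{thm-threshold}(i). Section \ref{s3} proves the estimates in the gap, Section \ref{s4} constructs the data for the lower bounds, and Section \ref{s5} expands $A$. Section \ref{s6} contains the proofs of Corollary \ref{cor} and Theorems \ref{thm-rates} and \ref{thm-threshold}(ii). A boundary gradient estimate is proved in the Appendix.

\section{Main ingredients for the proof of Theorems \ref{thm-convex} and \ref{thm-general}}\label{s2}

\subsection{Geometry of the gap and auxiliary functions}
Define $\ell(t)$ by $\ell\,\omega(\ell)=t$, and set
\[
\eta(t)=\omega(\ell(t))=\frac t{\ell(t)},\qquad \hat\eta(t)=\int_0^{\ell(t)}\omega(s)\frac{ds}s .
\]
Concavity gives $\eta\le\hat\eta$ and, for $t\le1$, $\ell(t)\le C\sqrt t$ and $\eta(t)\le C\omega(\sqrt t)$. Since $\eta$ is increasing, it follows that
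\begin{equation}\label{dini}
\int_0^1\eta(t)\frac{dt}t<\infty,\qquad \hat\eta(t)+\eta(t)|\ln t|\to0\quad\text{as }t\to0 .
\end{equation}
For $C^{1,\gamma}$ pairs, $\ell\asymp t^{1-\theta}$ and $\eta\asymp\hat\eta\asymp t^\theta$.

For $z\in\overline\Omega$, choose a nearest point $p_i\in\partial D_i$, and let $n_i(z)$ be the outer normal of $D_i$ at $p_i$.

\begin{lemma}\label{geom}
There are small universal $t_0,\rho_0,c_0$ with the following properties. Let $z\in\overline\Omega$ and $t=\delta(z)\le t_0$, and write $\ell=\ell(t)$, $\eta=\eta(t)$. Then
\begin{equation}\label{normals}
|n_1(z)+n_2(z)|\le C\eta .
\end{equation}
Take the origin at $p_2$ and $e_d=n_2(z)$. In $\{|x'|,|x_d|<2\rho_0\}$ we have $D_1=\{x_d>h_1\}$ and $D_2=\{x_d<h_2\}$, where $|\nabla h_i|\le1/10$ and $\nabla h_i$ has modulus $C\omega$. Put $g=h_1-h_2$ and $P_\rho=\{|x'|<\rho,\ h_2<x_d<h_1\}$. Then $\delta\asymp g$ in $\overline{P_{\rho_0}}$, and in $\overline{P_{c_0\ell}}$
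\begin{equation}\label{patch}
|\nabla h_i|+|n_2-e_d|\le C\eta,\qquad t/2\le\delta\le g\le(1+C\eta^2)\delta\le2t .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{normals} is a form of Glaeser's inequality. By (H2), $D_i$ contains every $x\in B_{R_0}(p_i)$ with $(p_i-x)\cdot n_i>|x-p_i|\,\omega(|x-p_i|)$. Suppose $\alpha=|n_1+n_2|>0$, and let $x=p_2-\ell(n_1+n_2)/\alpha$. Since $|p_1-p_2|\le t\le\ell$, we have $|x-p_i|\le2\ell$ and $(p_i-x)\cdot n_i\ge\ell\alpha/2-t$. The point $x$ cannot lie in both inclusions, so $\ell\alpha/2-t\le2\ell\omega(2\ell)\le4t$. This proves \eqref{normals}.

The graph representation now follows from (H2), and $|\nabla h_i|\le C\eta$ for $|x'|\le\ell$. The vertical distance to a graph of slope at most $k$ lies between the distance and $\sqrt{1+k^2}$ times the distance. This compares $g$ with $\delta$. Finally, $z'=0$ and $|g(x')-g(0)|\le Cc_0t$ for $|x'|\le c_0\ell$, which gives \eqref{patch} if $c_0$ is small.
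\end{proof}

Put $M_0(r,s)=\int r\cdot s\,d\nu$. Clearly $M\asymp M_0$ as quadratic forms. A bounded number of sets $P_{\rho_0}$ cover $\Omega\cap\{\delta\le t_0\}$. Integration along their vertical segments, and Poincar\'e's inequality elsewhere, give
\begin{equation}\label{hardy}
\int_\Omega\frac{dx}\delta\le C,\qquad \int_\Omega\frac{|w|^2}{\delta^2}\le C\int_\Omega|\nabla w|^2\quad\text{for }w\in H^1_0(\Omega).
\end{equation}
If $f$ is affine, then $|D_1|\nabla f=\int_{\partial D_1}fn\,d\sigma$, and therefore $\|f\|_{C^1(\overline D)}\le C\|f\|_{L^2(\partial D_1)}$. This and the same covering give
\begin{equation}\label{coercive}
\Sigma\ge c\,\mathrm{Id},\qquad \|r\|^2+\int_\Omega\frac{|r|^2}{\delta^2}\le CM_0(r,r).
\end{equation}

Fix $\zeta\in C_c^\infty(D)$ with $\zeta=0$ where $\dist(x,\partial D)\le R_0$ and $\zeta=1$ where $\dist(x,\partial D)\ge2R_0$. For $\bs=(s_1,s_2)\in\Psi^2$ define
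\[
\Phi_\bs=\zeta\,\frac{d_2s_1+d_1s_2}{\delta},\qquad\text{so that}\qquad|\Phi_\bs|+\delta|\nabla\Phi_\bs|\le C\|\bs\| .
\]
Let $v_\bs\in\Phi_\bs+H_0^1(\Omega)$ solve $\cL v_\bs=0$ in $\Omega$. Thus $v_r=v_{(r,0)}$.

\subsection{Estimates of the gradient}
Let $\mathcal V$ be the space of $v\in H^1(D)$ that solve $\cL v=0$ in $\Omega$ and equal some $r_i\in\Psi$ in $D_i$. With $D'=\{x\in D:\dist(x,\partial D)>R_0/2\}$, put
\[
\cN(v)=\|r_1\|+\|r_2\|+\|\delta\nabla v\|_{L^2(D')}.
\]

\begin{prop}\label{local}
If $v\in\mathcal V$ and $r=r_1-r_2$, then at every point of $\Omega'$
\[
\Big|\nabla v-\frac{r\otimes n_2}{\delta}\Big|\le C\hat\eta(\delta)\frac{|r|}{\delta}+C\cN(v).
\]
\end{prop}

\begin{prop}\label{apriori}
We have $\cN(u)\le C\|\varphi\|_{L^\infty(\partial D)}$ and
\begin{equation}\label{weighted}
\|v_\bs\|_{L^2(D)}+\|\delta\nabla v_\bs\|_{L^2(D)}\le C\|\bs\|.
\end{equation}
Moreover, $A\asymp M_0$ as quadratic forms.
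\end{prop}

\subsection{Estimates of the rigid motions}

\begin{prop}\label{motions}
\begin{itemize}
\item[(i)] The solution of \eqref{main} satisfies $\|A(r_1-r_2)\|\le C\|\varphi\|_{L^\infty(\partial D)}$.
\item[(ii)] There is a universal $k\ge1$ such that $\mathcal P=\{x^\alpha e_j:|\alpha|\le k,\ 1\le j\le d\}$ has the following property. For every $r\in\Psi$, some linear combination $\varphi$ of $\mathcal P$, with coefficients bounded by $C\|Ar\|$, produces $r_1=r$ and $r_2=0$.
\end{itemize}
\end{prop}

\begin{prop}\label{expansion}
Let $\|r\|=\|s\|=1$.
\begin{itemize}
\item[(i)] For an admissible convex pair,
\[
\Big|A(r,s)-\int\Lambda(e_d)r\cdot s\,d\nu\Big|\le CM_0(r,r)^{1/2}.
\]
\item[(ii)] For a $C^{1,\gamma}$ pair,
\[
|A(r,s)-M(r,s)|\le C+C\int_\Gamma|r|\,\delta^{2\theta-1}d\sigma .
\]
\end{itemize}
\end{prop}

These errors need not be small relative to the main terms. The following observation makes them sufficient.

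\begin{lemma}\label{algebra}
If $A\asymp T$ as quadratic forms and $\|Ar\|\le C\|Tr\|$ for all $r$, then $K_A\asymp K_T$.
\end{lemma}

\begin{proof}
The operator $AT^{-1}$ has bounded norm, and its determinant is comparable to $1$. By Cramer's rule its inverse is bounded. Hence $\|Ar\|\asymp\|Tr\|$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-general}, \ref{thm-convex} and \ref{thm-threshold}(i)}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $r=r_1-r_2$. Since $\hat\eta(0+)=0$, Proposition \ref{local} gives
\begin{equation}\label{twosided}
|\nabla u(x)|+\cN(u)\asymp\frac{|r(x)|}{\delta(x)}+\cN(u).
\end{equation}
Propositions \ref{apriori} and \ref{motions}(i) then yield $K\le CK_A$.

Let $K_{\mathcal P}(x)$ be the maximum of $|\nabla u(x)|$ over $\varphi\in\mathcal P$. A rigid rotation solves \eqref{main}, so $K_{\mathcal P}\ge c$. Given $x$, take a maximizer $r$ in the definition of $K_A(x)$ with $\|Ar\|=1$, and take $\varphi$ from Proposition \ref{motions}(ii). By \eqref{twosided} and linearity, $|r(x)|/\delta(x)\le C(K_{\mathcal P}(x)+1)$. Thus $K_A\le CK_{\mathcal P}\le CK$.
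\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Write $r=\tau+W(x-\bar x)$ and $s=\tau'+W'(x-\bar x)$. For any constant matrix $\Lambda_0$,
\begin{equation}\label{moments}
\int\Lambda_0r\cdot s\,d\nu=m\Lambda_0\tau\cdot\tau'+\Lambda_0W\Sigma:W'.
\end{equation}
In an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i>0$, the entries of $W\Sigma$ are $W_{ij}\sigma_j$. Those of its skew part are $W_{ij}(\sigma_i+\sigma_j)/2$. The two matrices therefore have comparable norms, and \eqref{moments} with $\Lambda_0=\mathrm{Id}$ gives
\[
\|M_0r\|\asymp m|\tau|+|W\Sigma| .
\]
If $\|r\|=1$, then $M_0(r,r)^{1/2}\le CM_0(r,r)\le C\|M_0r\|$ by \eqref{coercive}. Proposition \ref{expansion}(i) and \eqref{moments} now give $\|Ar\|\le C\|M_0r\|$. By Theorem \ref{thm-general} and Lemma \ref{algebra}, with $y=x-\bar x$,
\begin{equation}\label{KM0}
K(x)\asymp K_{M_0}(x)\asymp1+\frac1{\delta(x)}\Big(\frac1m+\max_{W^T=-W\ne0}\frac{|Wy|}{|W\Sigma|}\Big).
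\end{equation}
The maximum is at most $|\Sigma^{-1}y|$, which proves the upper bound.

The plane $\{x_d=0\}$ separates the inclusions, so $|x_d|\le\delta(x)$. It follows that $|\bar x_d|\le C/m$ and $|\Sigma e_d|\le C$. Choose a unit vector $e$ with $e\cdot\Sigma^{-1}y=|\Sigma^{-1}y|$. Put $\xi=\Sigma^{-1}e$ and $W=e_d\otimes\xi-\xi\otimes e_d$. Then $|\xi|\le C$, $|W\Sigma|\le C$, and
\[
|Wy|\ge|\Sigma^{-1}y|-C|y_d|\ge|\Sigma^{-1}y|-C\big(\delta(x)+1/m\big).
\]
Together with \eqref{KM0}, this proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threshold}(i)]
Let $\|r\|=1$. Separating the cases $\delta^{2\theta}\le|r|$ and $\delta^{2\theta}>|r|$, we find
\[
|r|\,\delta^{2\theta-1}\le|r|^2/\delta+|r|^{2-1/(2\theta)} .
\]
Either $|r|\ge c$ on $D$, or the skew matrix $\nabla r$ has two singular values at least $c$. So for small $t$ the set $D\cap\{|r|<t\}$ is covered by $Ct^{2-d}$ balls of radius $t$, and $\sigma(\Gamma\cap\{|r|<t\})\le Ct$. The condition $\gamma>1/5$ means $2-1/(2\theta)>-1$. The last term above therefore has bounded integral over $\Gamma$. Proposition \ref{expansion}(ii) gives
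\[
\|(A-M)r\|\le CM(r,r)\le C\|Mr\|,
\]
and Lemma \ref{algebra} applies.
\end{proof}

\section{Estimates for Theorem \ref{thm-general}}\label{s3}

We use Korn's inequality $a(w,w)\ge c\|\nabla w\|_{L^2}^2$ on $H_0^1$, and, for scalar Lipschitz $f$, the identity
\begin{equation}\label{ims}
a(fw,fw)=a(w,f^2w)+\int\Lambda(\nabla f)w\cdot w .
\end{equation}

\subsection{Proof of Proposition \ref{local}}
The argument is the energy iteration of \cite{llby,bll}, in the divergence form used in \cite{cl,hz}, carried out on the patches of Lemma \ref{geom}.

Let $z\in\Omega'$ and $t=\delta(z)$. If $t>t_0$, the ball $B_{t_0/4}(z)$ meets at most one inclusion, and $\delta\ge t_0/2$ there. Lemma \ref{schauder}, applied to $v-r_i$, gives $|\nabla v(z)|\le C\cN(v)$, which suffices. Now let $t\le t_0$.

\smallskip
{\bf Step 1. The equation for the remainder.} In $P_{c_0\ell}$ use the Keller-type function $\bar u=(x_d-h_2)/g$, and put $w=v-r_2-\bar ur$. Then $w$ vanishes on both graphs, and $\cL w=-\nabla\cdot(\CC F)$, where
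\begin{align*}
F&=\nabla(\bar ur)-r(z)\otimes e_d/t\\
&=r(z)\otimes(\nabla\bar u-e_d/t)+(r-r(z))\otimes\nabla\bar u+\bar u\nabla r .
\end{align*}
We have $\nabla\bar u=(e_d-\nabla h_2-\bar u\nabla g)/g$. With $H=\hat\eta(t)|r(z)|/t+\|r\|$, \eqref{patch} gives
\[
|F|\le C(1+|x'|/t)H .
\]
For $s\le1$, the oscillation of $\nabla\bar u$ in $P_t$ over distances $st$ is at most $C(\omega(st)+\eta s)/t$. Hence the modulus of continuity of $F$ in $P_t$ satisfies $\int_0^t\omega_F(s)\,ds/s\le CH$.

\smallskip
{\bf Step 2. The local energy.} Let $E(\rho)=\int_{P_\rho}|\nabla w|^2$. Apply \eqref{ims} with a cutoff $f(x')$, and use $\int_{P_\rho}|w|^2\le4t^2E(\rho)$. For a large universal $C_1$ we obtain
\[
E(\rho)\le\tfrac12E(\rho+C_1t)+C\int_{P_{\rho+C_1t}}|F|^2\qquad\text{if }\rho+C_1t\le c_0\ell .
\]
Start at $\rho=t$ and iterate $k\asymp\ell/t=1/\eta$ times. We have $E(c_0\ell)\le Ct^{-2}\cN(v)^2$, and $2^{-k}\le Ct^{d+2}$ by \eqref{dini}. Therefore
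\[
E(t)\le Ct^d\cN(v)^2+Ct^dH^2\sum_{j\ge1}2^{-j}j^{d+1}\le Ct^d\big(\cN(v)+H\big)^2 .
\]

{\bf Step 3. Rescaling.} The ball $B_{t/8}(z)$ meets at most one of the graphs. Lemma \ref{schauder}, rescaled to this ball, gives $|\nabla w(z)|\le C(\cN(v)+H)$. The identity $\nabla v-r(z)\otimes e_d/t=\nabla w+F+\nabla r_2$ completes the proof. \qed

\subsection{Proof of Proposition \ref{apriori}}
Let $u_0$ solve $\cL u_0=0$ in $D$ with trace $\varphi$. Duality with the $H^2$ estimate for the Dirichlet problem gives $\|u_0\|_{L^2(D)}\le C\|\varphi\|_{L^2(\partial D)}$. Caccioppoli's inequality then gives the same bound for $\|u_0\|_{H^1(D')}$. The function $w=u-(1-\zeta)u_0$ belongs to $H^1_0(D)$ and is rigid on each $D_i$. Hence $a(w,w)=a(\zeta u_0,w)$, and $\cN(u)\le C\|u\|_{H^1(D')}\le C\|\varphi\|_{L^\infty}$.

For \eqref{weighted} we use a weight, as in Agmon's method. Let $w=v_\bs-\Phi_\bs$ and $f=\min(\delta,t_1)$, where $t_1\le t_0$. Since $\nabla\delta=n_1+n_2$ a.e.\ in $\Omega$, \eqref{normals} gives $|\nabla f|\le C\eta(t_1)f/\delta$ there. Also $a(w,f^2w)=-a(\Phi_\bs,f^2w)$. By \eqref{ims}, and \eqref{hardy} applied to $fw$,
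\[
\|\nabla(fw)\|_{L^2}^2\le C\|f\nabla\Phi_\bs\|_{L^2}\|\nabla(fw)\|_{L^2}+C\eta(t_1)^2\|\nabla(fw)\|_{L^2}^2 .
\]
For a small universal $t_1$ this gives $\|\nabla(fw)\|_{L^2}\le C\|\bs\|$. As $f\asymp\delta$, another use of \eqref{hardy} yields \eqref{weighted}.

Finally, minimality and \eqref{coercive} give $A(r,r)\le a(\Phi_{(r,0)},\Phi_{(r,0)})\le CM_0(r,r)$. Conversely, $A(r,r)\ge c\|v_r\|^2_{H^1(D)}\ge c\|r\|^2$. On each vertical segment of $P_{\rho_0}$ we have $\int|\partial_dv_r|^2dx_d\ge|r(x',h_1)|^2/g$, and $r$ varies by at most $C\|r\|g$. Integrating in $x'$ and summing over the covering gives $M_0(r,r)\le CA(r,r)$. \qed

\subsection{Proof of Proposition \ref{motions}(i)}
If $v\in\mathcal V$ has $r_1=r_2$, then $|\nabla v|\le C\cN(v)$ in $\Omega'$ by Proposition \ref{local}. By the first bound in \eqref{hardy},
\begin{equation}\label{common}
|a(v,v_s)|=|a(v,\Phi_{(s,0)})|\le C\cN(v)\|s\|,\qquad s\in\Psi .
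\end{equation}
Apply this to $v=u-v_r$, where $r$ is the relative motion of $u$. Since $a(u,v_s)=0$, the left side is $|A(r,s)|$. Proposition \ref{apriori} gives $\cN(v)\le C\|\varphi\|_{L^\infty}$. \qed

\section{Lower bound of $|\nabla u|$}\label{s4}

Here we prove Proposition \ref{motions}(ii). The idea is the duality between unique continuation and Runge approximation, due to Lax and Malgrange. Estimate \eqref{weighted} makes it uniform up to contact.

\begin{lemma}\label{runge}
For some universal $k$, every admissible pair satisfies
\[
\|\bs\|\le C\max_{\varphi\in\mathcal P}|a((1-\zeta)\varphi,v_\bs)|,\qquad\bs\in\Psi^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are pairs $(D_1^j,D_2^j)$ and unit vectors $\bs^j$ such that $a((1-\zeta)\varphi,v_{\bs^j})\to0$ for every polynomial $\varphi$. Pass to a subsequence with $\bs^j\to\bs$. By (H2) and the Arzel\`a--Ascoli theorem, we may assume that $\partial D_i^j$ converges in $C^1$ to $\partial D_i^*$, where $D_1^*,D_2^*$ are disjoint $C^1$ domains. For large $j$ the set $D\setminus\overline{D_i^*}$ is homeomorphic to $D\setminus\overline{D_i^j}$, so it is connected.

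Let $Z=\overline{D_1^*}\cap\overline{D_2^*}$ and $\Omega^*=D\setminus\overline{D_1^*\cup D_2^*}$. By \eqref{weighted}, a further subsequence of $v_{\bs^j}$ converges weakly in $H^1_{\rm loc}(\overline D\setminus Z)$. The limit $v$ equals $s_i$ in $D_i^*$, solves $\cL v=0$ in $\Omega^*$, and vanishes on $\partial D$. By density, $a((1-\zeta)\varphi,v)=0$ for all smooth $\varphi$. Thus the extension of $v$ by zero solves the system across $\partial D$. Solutions are real analytic, so $v=0$ in a component $G$ of $\Omega^*$ adjacent to $\partial D$.

The boundary of $G$ contains a point of $\partial D_1^*\setminus\overline{D_2^*}$. Otherwise $G$ would be a nonempty proper subset of $D\setminus\overline{D_2^*}$ that is both open and relatively closed. Near such a point, the $H^1$ function $v$ equals $s_1$ on one side of $\partial D_1^*$ and $0$ on the other. A rigid displacement that vanishes on a piece of hypersurface is zero, so $s_1=0$. In the same way $s_2=0$, contradicting $\|\bs\|=1$.
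\end{proof}

\begin{proof}[Proof of Proposition \ref{motions}(ii)]
Given $r$, consider the functional
\[
\bs\mapsto a(v_r,v_\bs)=A(r,s_1-s_2)+a(v_{(s_2,s_2)},v_r).
\]
By \eqref{common} and \eqref{weighted}, its norm is at most $C(\|Ar\|+\|r\|)\le C\|Ar\|$. By Lemma \ref{runge} and the Hahn--Banach theorem, it equals $-a((1-\zeta)\varphi,v_\bs)$ for a combination $\varphi$ of $\mathcal P$ with coefficients bounded by $C\|Ar\|$.

Let $v_\varphi\in(1-\zeta)\varphi+H^1_0(\Omega)$ solve $\cL v_\varphi=0$ in $\Omega$. Then $a(v_\varphi+v_r,v_\bs)=0$ for all $\bs$. Hence $u=v_\varphi+v_r$ solves \eqref{main}, with $r_1=r$ and $r_2=0$.
\end{proof}

\section{Asymptotic expansion of the stiffness matrix}\label{s5}

\subsection{Proof of Proposition \ref{expansion}(i)}\label{s51}
\ 

{\bf Step 1. Consequences of convexity.} Let the convex function $h_1>0$ describe the lower boundary of $D_1$, and the concave function $h_2<0$ the upper boundary of $D_2$. Put $g=h_1-h_2$ and $\beta=|\nabla h_1|+|\nabla h_2|$. For a small universal $t_1$, let $U$ be the convex set $\{g<t_1\}$, and let $\Omega_U$ be the gap over $U$. We may assume $\va<t_1/8$, since otherwise all terms in the assertion are bounded.

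The points $p_i$ associated with $z$ lie within $\delta(z)$ of $\{x_d=0\}$. The proof of \eqref{normals}, applied to $D_i$ and the opposite half-space, gives $|n_1+e_d|+|n_2-e_d|\le C\eta(\delta)$ where $\delta\le t_1$. Consequently $\beta\le C\eta(g)$ in $U$, and $\Omega_U\supset\Omega\cap\{\delta<t_1/2\}$.

A line parallel to $e_j$ meets $\{g<t\}$ in an interval. There $|h_i|<t$, and $h_i$ is convex or concave, so its variation is at most $2t$. Hence $\int_{\{g<t\}}\beta\,dx'\le Ct$. Summing over dyadic values of $g$ and using \eqref{dini}, we get
\begin{equation}\label{beta}
\int_U\frac{\beta^2}g\,dx'\le C\sum_{j\ge0}\eta(2^{-j}t_1)\le C .
\end{equation}
Comparison with supporting planes gives $\delta\le g\le(1+\beta^2)\delta$ in $\overline{\Omega_U}$. On both graphs $d\sigma=(1+O(\beta^2))dx'$ and $|x_d|\le g$. Therefore
\begin{equation}\label{project}
\int f\,d\nu=\int_U\frac{f(x',0)}{g(x')}\,dx'+O(\|f\|_{C^1}).
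\end{equation}

{\bf Step 2. Comparison of energies.} Let $\chi$ be a cutoff function of $\delta$, equal to $1$ for $\delta\le t_1/4$ and to $0$ for $\delta\ge t_1/3$. In $\Omega$ define
\[
\bar u=\chi\frac{x_d-h_2}g+(1-\chi)\frac{\zeta d_2}\delta,\qquad G=\frac\chi g,\qquad b=1+\mathbf 1_{\Omega_U}\frac\beta g ,
\]
and extend $\bar u$ by $1$ in $D_1$ and $0$ in $D_2$. By \eqref{beta}, $\|b\|_{L^2(\Omega)}\le C$. Moreover $0\le G\le1/\delta$, $|\nabla G|\le Cb/\delta$, and
\begin{equation}\label{split}
\nabla(\bar ur)=G\,r\otimes e_d+O(b|r|+1).
\end{equation}
Let $w\in H_0^1(\Omega)$. Integrating the first term of \eqref{split} by parts and using \eqref{hardy}, we obtain
\[
|a(\bar ur,w)|\le C\int_\Omega b\Big(\frac{|w|}\delta+|\nabla w|\Big)\le C\|\nabla w\|_{L^2}.
\]
Thus $w_r=v_r-\bar ur$ has bounded energy, and
\[
A(r,s)=a(\bar ur,\bar us)-a(w_r,w_s)=a(\bar ur,\bar us)+O(1).
\]
Insert \eqref{split} for $r$ and $s$, and use $|s|\le C$. This gives
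\[
A(r,s)=\int_\Omega G^2\Lambda(e_d)r\cdot s\,dx+O\Big(1+\int_\Omega\frac{b|r|}\delta\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{coercive}, the error is $O(M_0(r,r)^{1/2})$. Integration in $x_d$ and \eqref{project} turn the main term into $\int\Lambda(e_d)r\cdot s\,d\nu+O(1)$. \qed

\subsection{Proof of Proposition \ref{expansion}(ii)}
\ 

{\bf Step 1. Localization.} By Vitali's lemma, cover $\overline\Omega\cap\{\delta\le t_0\}$ by finitely many balls with centers $z_j$ in this set and radii $c_0\ell_j/8$, where $\ell_j=\ell(\delta(z_j))$, such that the balls with one fifth of these radii are disjoint. By \eqref{patch}, the associated patches $\overline{P_{c_0\ell_j}}$ have comparable sizes when they meet, so their overlap is bounded. Take smooth $\chi_j\ge0$ supported in the doubled balls, with $\sum\chi_j\le1$, with equality on the covered set, and with $|\nabla^i\chi_j|\le C\ell_j^{-i}$ on $\overline\Omega$ for $i=1,2$. By \eqref{weighted}, the weight $1-\sum\chi_j$ contributes $O(1)$ to $A(r,s)$. The same is clear for $M(r,s)$.

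Fix one patch $P$, drop the index $j$, and put $\mathcal R=\eta^2|r|/t^2+1/t$. Since $\int_P\mathcal R\le C\int_{\Gamma\cap\overline P}(|r|\delta^{2\theta-1}+1)\,d\sigma$, it suffices to show that
\begin{equation}\label{goal}
\int_P\chi\,\CC\nabla v_r:\nabla v_s=\int_\Gamma\chi\Lambda(n)r\cdot s\,d\nu+O\Big(\int_P\mathcal R\Big).
\end{equation}

{\bf Step 2. The remainders are of second order.} Let $\bar u=(x_d-h_2)/g$ and $w_r=v_r-\bar ur$. Proposition \ref{local}, \eqref{weighted}, \eqref{patch} and vertical integration give
\[
|w_r|+t|\nabla w_r|\le C(\eta|r|+t),\qquad |w_s|+t|\nabla w_s|\le C\eta .
\]
Expand the left side of \eqref{goal}, using $\CC\nabla r=\CC\nabla s=0$ and $\nabla\bar u=e_d/g+O(\eta/t)$. Every term containing $\nabla w_r$ or $\nabla w_s$ is pointwise $O(\mathcal R)$, except
\[
\chi\,\CC\nabla w_r:(s\otimes e_d)/g\qquad\text{and}\qquad\chi\,\CC\nabla w_s:(r\otimes e_d)/g .
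\]
Integrate these two by parts. There are no boundary terms, and
\[
|w_r||\nabla(\chi s/g)|+|w_s||\nabla(\chi r/g)|\le C\mathcal R .
\]
So the left side of \eqref{goal} is $\int_P\chi\Lambda(\nabla\bar u)r\cdot s+O(\int_P\mathcal R)$.

\smallskip
{\bf Step 3. Integration across the gap.} Fix $x'$, and for $0\le q\le1$ set
\[
f(q)=\chi\,\Lambda(e_d-\nabla h_2-q\nabla g)\,r\cdot s,\qquad\text{evaluated at }(x',h_2+qg).
\]
Then $|f''|\le C(\eta^2|r|+t)$. By the trapezoidal rule,
\[
\int_{h_2}^{h_1}\chi\Lambda(\nabla\bar u)r\cdot s\,dx_d=\frac1g\int_0^1f\,dq=\frac{f(0)+f(1)}{2g}+O\Big(\frac{\eta^2|r|}t+1\Big).
\]
On the two graphs, $\Lambda(e_d-\nabla h_i)=(1+|\nabla h_i|^2)\Lambda(n)$ and $dx'/(2g)=(1+O(\eta^2))\,d\nu$. Integration in $x'$ proves \eqref{goal}. \qed

\section{Blow-up rates and a counterexample}\label{s6}

Let $d=2$, $I=\operatorname{tr}\Sigma$ and $\psi(x)=(-x_2,x_1)$. For a form $T\asymp M_0$, let $x_T$ be the unique point for which $\psi_T=\psi(\cdot-x_T)$ is $T$-orthogonal to the translations. Then
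\[
T(\psi_T,\psi_T)=\min_{\tau\in\R^2}T(\psi-\tau,\psi-\tau)\asymp I .
\]
Also $m|x_T-\bar x|^2\le M_0(\psi_T,\psi_T)\le CI\le Cm$, so $|x_T|\le C$. It follows that $\|T(\tau+q\psi_T)\|\asymp m|\tau|+I|q|$ for $q\in\R$, and hence
\begin{equation}\label{plane}
K_T(x)\asymp1+\frac1{\delta(x)}\Big(\frac1m+\frac{|x-x_T|}I\Big).
\end{equation}

For a convex pair, $K\asymp K_{M_0}$ by \eqref{KM0}, and $x_{M_0}=\bar x$. Let $\bar y$ be the barycenter of $dy/g(y)$ on the interval $U$ of Subsection \ref{s51}. By \eqref{project},
\[
m\asymp\int_U\frac{dy}g,\qquad \bar x=(\bar y,0)+O(1/m),\qquad I\asymp1+\int_U\frac{(y-\bar y)^2}g\,dy .
\]
Thus $K\le C$ outside $\overline{\Omega_U}$, and
\begin{equation}\label{planeconvex}
K(x)\asymp1+\frac1{g(x_1)}\Big(\frac1m+\frac{|x_1-\bar y|}I\Big)\qquad\text{in }\overline{\Omega_U}.
\end{equation}

The examples below are specified by a positive function $g$ with $\|g\|_{C^{1,\gamma}[-1,1]}\le C$ and $g\ge c$ for $|y|\ge1/2$. We close the curves $x_2=\pm g(x_1)/2$ by mirror-image caps lying in $\{|x_2|\ge c\}$, keeping the bodies convex if $g$ is convex. This gives a $C^{1,\gamma}$ pair in a fixed disc, with fixed $R_0$ and $L$. We have $\delta\asymp g$ between the curves and $\delta\ge c$ in the rest of $\Omega$.

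\subsection{Proof of Corollary \ref{cor}}
In (i) with $d\ge3$, \eqref{project} gives $m\asymp1$, so \eqref{formula} becomes $K\asymp1/\delta$. In (i) with $d=2$, we have $m\asymp\va^{-\theta}$, $I\asymp1$ and $\int_U|y|\,dy/g\le C$. Hence $|\bar y|\le C/m$, and \eqref{planeconvex} gives the claim.

In (ii), $m\asymp\va^{-1/2}$, $I\asymp1$, and
\[
\int_U\frac{y\,dy}g=\frac12\Big(\frac1{\kappa_+}-\frac1{\kappa_-}\Big)|\ln\va|+O(1).
\]
Thus $|\bar y|\asymp\va^{1/2}|\ln\va|$, and \eqref{planeconvex} gives $\sup K\asymp|\bar y|/\va$. \qed

\subsection{Proof of Theorem \ref{thm-rates}}
The exponent of $\va$ in \eqref{rate1} and \eqref{rate2} equals $\theta/2-1$.

\smallskip
{\bf Step 1. Proof of \eqref{rate1}.} If $\|Ar\|=1$, then $\|r\|\le C$ and $M_0(r,r)\le C$. Let $t=\delta(z)\le t_0$. The set $\Gamma\cap\overline{P_{c_0\ell}}$ has $\nu$-measure at least $ct^{-\theta}$, so it contains a point where $|r|\le Ct^{\theta/2}$. Therefore $|r(z)|\le C(t^{\theta/2}+t^{1-\theta})\le Ct^{\theta/2}$. Theorem \ref{thm-general} gives $K\le C\delta^{\theta/2-1}$.

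\smallskip
{\bf Step 2. Sharpness of \eqref{rate1}.} Fix $f\in C^{1,\gamma}_{\rm loc}(\R)$ that is positive on $[-1/2,1/2]$ and equals $\big||y|-1\big|^{1+\gamma}$ elsewhere. Then $f'$ has finite $\gamma$-H\"older seminorm on $\R$. Put $l=\va^{\theta/2}$ and $g(y)=\va+l^{1+\gamma}f(y/l)$. We have
\[
I\le C+C\int_{-1}^1\frac{y^2}g\,dy\le C(1+l^2\va^{-\theta})\le C .
\]
At the points $(\pm l,0)$ we have $\delta=\va$, and one of them is at distance at least $l$ from $x_A$. By \eqref{plane}, $K\ge cl/\va$ at that point.

\smallskip
{\bf Step 3. Proof of \eqref{rate2}.} Let $y_0>0$ satisfy $g(y_0)=2\va$. Then $y_0\ge c\va^{1-\theta}$, so $m\ge c\va^{-\theta}$. For $y\in U$ we have $g\le g(y)$ between $0$ and $y$, and hence
\begin{equation}\label{third}
I\ge c\big(1+|y|^3/g(y)\big)\ge c|y|\,g(y)^{-1/3}.
\end{equation}
Now \eqref{planeconvex} gives $K\le C\big(\va^{\theta-1}+\va^{-2/3}+|\bar y|/(\va I)\big)$. Since $\theta/2\le1/4$, it remains to prove
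\begin{equation}\label{shift}
|\bar y|/I\le C\va^{\theta/2}|\ln\va|^{-1/2}.
\end{equation}
By reflection we may assume $\bar y>0$. If $\bar y\le\va^{-1/24}y_0$, then \eqref{third} at $y_0$ gives $\bar y/I\le C\va^{7/24}$, which is enough.

Otherwise, put $b=(g(\bar y)-\va)/\bar y$. By convexity, $g\le2by$ on $[y_0,\bar y]$ and $g\ge by$ for $y\ge\bar y$. Therefore
\[
m_-:=\int_0^{\bar y/2}\frac{dy}g\ge c\Big(\va^{-\theta}+\frac{|\ln\va|}b\Big)\ge c\,\va^{-\theta/2}\Big(\frac{|\ln\va|}b\Big)^{1/2}.
\]
Use the definition of the barycenter, and split the integral at $y=\bar y+R$. For every $R>0$,
\[
\frac{\bar y\,m_-}2\le\int_{U\cap\{y>\bar y\}}\frac{y-\bar y}g\,dy\le\frac Rb+\frac{CI}R .
\]
The choice $R=\sqrt{bI}$ gives $\bar y\le C\sqrt I\,\va^{\theta/2}|\ln\va|^{-1/2}$. As $I\ge c$, \eqref{shift} follows.

\smallskip
{\bf Step 4. Sharpness of \eqref{rate2}.} Let $b=\va^\theta|\ln\va|$. Define a convex function $g$ by $g(0)=\va$ and
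\[
g'(y)=-|y|^\gamma\quad(y\le0),\qquad g'(y)=\min(y^\gamma,b)+(y-\sqrt b)_+^\gamma\quad(y\ge0).
\]
Then $g\asymp\va+|y|^{1+\gamma}$ outside $[b^{1/\gamma},2\sqrt b]$, and $g\ge by/2$ on this interval. Also $g\le2by$ on $[b^{1/\gamma},\sqrt b]$. These bounds give
\[
m\le C\va^{-\theta},\qquad I\le C,\qquad\int_U\frac{y\,dy}g\ge cb^{-1/2}-C|\ln\va| .
\]
So $\bar y\ge c\va^\theta b^{-1/2}$, and \eqref{planeconvex} yields $K(0)\ge c\va^{\theta/2-1}|\ln\va|^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{thm-threshold}(ii)}
It suffices to take $\gamma=1/5$, so $\theta=1/6$. We corrugate one side of the gap in order to separate $x_A$ from $x_M$. The constants $c,C$ will not depend on the large parameter $N$.

\smallskip
{\bf Step 1. The profile.} Let $J=[e^{-N},1/N]$ and
\[
b(y)=y^2\quad(y\le0),\qquad b(y)=y^2\frac{N(y+e^{-N})}{1+N(y+e^{-N})}\quad(y\ge0).
\]
Then $\|b\|_{C^{1,1}[-1,1]}\le C$, $|b'|\le C\sqrt b$ and $\int_{-1}^1y^2\,dy/b\le C$. On $J$ we have
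\begin{equation}\label{slow}
b\asymp Ny^3,\qquad y|b'|+y^2|b''|\le Cb,\qquad b^{5/6}\le CN^{-2/3}y .
\end{equation}
Choose $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $y|\chi'|+y^2|\chi''|\le C$, such that $\chi=1$ on $J'=[2e^{-N},1/(2N)]$. Let $\phi'=b^{-5/6}$ on $J$. For $0<\va\le b(e^{-N})$ put
\[
g=\va+b+f,\qquad f=\tfrac12b\chi\sin\phi .
\]
By \eqref{slow}, $|f'|\le Cb^{1/6}$ and $|f''|\le Cb^{-2/3}$. Let $\tilde y<y$ in $J$. We use the bound on $f''$ if $y-\tilde y\le b(y)^{5/6}$, and the bound on $f'$ otherwise. In both cases $|f'(y)-f'(\tilde y)|\le C(y-\tilde y)^{1/5}$. Hence
\[
\|g\|_{C^{1,1/5}}\le C,\qquad g\asymp\va+b,\qquad|g'|\le Cg^{1/6},\qquad|g''|\le Cg^{-2/3},\qquad I\asymp1 .
\]
On $J'$ we have $g'=\frac12b^{1/6}(\cos\phi+O(N^{-2/3}))$, and each oscillation is short compared with $y$. For $y<0$ we have $g'^2/g\le4$. Therefore, for large $N$,
\begin{equation}\label{large}
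\int_{-1}^1\frac{y\,g'^2}g\,dy\ge cN^{-2/3}\int_{J'}\frac{dy}y-C\ge cN^{1/3}.
\end{equation}

{\bf Step 2. An upper bound for $A(e_2,\psi)$.} Let $S$ be the region between the two curves, and let $\bar u=\frac12+x_2/g$ in $S$. Extend $\bar u$ to $D$, with bounded gradient outside $S$, so that it equals $1$ on $D_1$ and $0$ on $D_2\cup\partial D$. Put $w=v_{e_2}-\bar ue_2$ and $Q(X)=\CC X:X$. Proposition \ref{local} gives $|\nabla w|\le Cg^{-5/6}$ and $|w|\le C$ in $S$.

The function $\bar u\psi-x_1w$ belongs to $v_\psi+H_0^1(\Omega)$. In $S$ its gradient is $x_1(e_2\otimes\nabla\bar u-\nabla w)+O(1)$. Using \eqref{hardy} and \eqref{weighted}, we get
\[
A(e_2,\psi)=a(v_{e_2},\bar u\psi-x_1w)=\int_Sx_1\big[Q(e_2\otimes\nabla\bar u)-Q(\nabla w)\big]dx+O(1).
\]
The term $-x_1Q(\nabla w)$ is nonpositive for $x_1>0$. Its integral over $x_1<0$ is at most $C\int_{-1}^0|y|g^{-2/3}dy\le C$. Since $Q(e_2\otimes\nabla\bar u)=(\lambda+2\mu)g^{-2}+\mu x_2^2g'^2g^{-4}$, we conclude that
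\begin{equation}\label{Aupper}
A(e_2,\psi)\le\int_{-1}^1\frac yg\Big(\lambda+2\mu+\frac\mu{12}g'^2\Big)dy+C .
\end{equation}

{\bf Step 3. The value of $M(e_2,\psi)$.} Let $p=g'(y)/2$, with $g(y)$ small. The distance from $(y,g/2)$ to the tangent line of the lower curve at $(y,-g/2)$ is $g/\sqrt{1+p^2}$. The nearest points on this line and on the curve have abscissas within $Cg^{7/6}$ of $y$. On that interval the line and the curve differ by at most $Cg^{-2/3}g^{7/3}$. Thus, on both curves,
\[
\frac1\delta=\frac{\sqrt{1+p^2}}g+O(g^{-1/3}),
\]
and this is trivial where $g\ge c$. By H\"older's inequality, $\int|y|g^{-1/3}dy\le C(\int y^2dy/g)^{1/3}\le C$. We also have $d\sigma=\sqrt{1+p^2}\,dy$ and
\[
\Lambda(n)e_2\cdot\psi=y\Big(\mu+\frac{\lambda+\mu}{1+p^2}\Big)+O(g).
\]
Hence
\[
M(e_2,\psi)=\int_{-1}^1\frac yg\Big(\lambda+2\mu+\frac\mu4g'^2\Big)dy+O(1).
\]
With \eqref{large} and \eqref{Aupper}, this gives $(M-A)(e_2,\psi)\ge cN^{1/3}$.

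\smallskip
{\bf Step 4. Conclusion.} Fix $N$ and let $\va\to0$. With constants depending on $N$, $g$ is comparable to $\va+y^2$, and $m$ to $\va^{-1/2}$. By symmetry $x_M$ lies on the $x_1$-axis, and
\[
|x_M|\le\frac Cm\int|x|\,d\nu\le C_N\va^{1/2}|\ln\va| .
\]
So $x_M\in\Omega'$ and $m\,\delta(x_M)\to0$. By Proposition \ref{expansion}(ii),
\[
|(M-A)(e_2,\psi-\psi_M)|\le C|x_M|\int_\Gamma\delta^{-2/3}d\sigma\le C_N\va^{1/3}|\ln\va|\to0 .
\]
Since $M(e_2,\psi_M)=A(e_2,\psi_A)=0$, for small $\va$ we obtain
\[
cN^{1/3}\le(M-A)(e_2,\psi_M)=A(e_2,\psi_A-\psi_M)\le Cm|x_A-x_M| .
\]
At $x=x_M$, \eqref{plane} gives $K_M\le C/(m\delta)$ and $K\asymp K_A\ge cN^{1/3}/(m\delta)$. As $N$ is arbitrary, the proof is complete. \qed

\section{Appendix: Gradient estimates in $C^{1,\mathrm{Dini}}$ domains}

Estimates of the following kind are well known; see \cite{dek,yli}. We include Campanato's argument for the version used above.

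\begin{lemma}\label{schauder}
Let $Q_\rho=B_\rho$ or $Q_\rho=B_\rho\cap\{x_d>h(x')\}$, where $|\nabla h|\le1$ and $\nabla h$ has modulus $C\omega$. Suppose that $w\in H^1(Q_1)$ solves $\cL w=\nabla\cdot F$ and, in the second case, vanishes on the graph. If the modulus of continuity $\omega_F$ of $F$ satisfies the Dini condition, then $w\in C^1(\overline{Q_{1/2}})$ and
\[
\|\nabla w\|_{L^\infty(Q_{1/2})}\le C\Big(\|\nabla w\|_{L^2(Q_1)}+\|F\|_{L^\infty(Q_1)}+\int_0^1\omega_F(s)\frac{ds}s\Big).
\]
\end{lemma}

\begin{proof}
The first case is the second with $h=-2$. Flatten the boundary by $y=(x',x_d-h(x'))$. The new coefficients have modulus $C\omega$ and satisfy the Legendre--Hadamard condition uniformly. The new datum has modulus $\tilde\omega(s)=C(\omega_F(2s)+\|F\|_\infty\omega(s))$.

Fix $y$ in the image of $\overline{Q_{1/2}}$, and let $V_\rho$ be the part of $B_\rho(y)$ in the upper half-space. Let $E_w(\rho)$ be the minimum over matrices $q$ of the root mean square of $\nabla w-q$ on $V_\rho$. Here $q$ is arbitrary if $\rho\le y_d$, and has the form $\xi\otimes e_d$ if $\rho>y_d$.

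Let $v\in w+H_0^1(V_\rho)$ solve the homogeneous system with coefficients frozen at $y$. Subtract from $v$ the linear function given by its minimizing $q$. The interior and flat-boundary estimates for constant coefficients give $\rho\|\nabla^2v\|_{L^\infty(V_{\rho/2})}\le CE_v(\rho)$. Since $\nabla v$ has the form $\xi\otimes e_d$ on the flat boundary, $E_v(\kappa\rho)\le C\kappa E_v(\rho)$ for $\kappa\le1/2$.

Fix a small $\kappa$. Put $\rho_j=\kappa^{j-1}\rho_1$ and $E_j=E_w(\rho_j)$, with minimizers $q_j$. The energy estimate for $w-v$ gives
\[
E_{j+1}\le\tfrac12E_j+C\omega(\rho_j)(|q_j|+E_j)+C\tilde\omega(\rho_j),\qquad|q_{j+1}-q_j|\le C(E_j+E_{j+1}).
\]
Choose a universal $\rho_1$ for which $\sum\omega(\rho_j)$ is small. Summing and absorbing, we bound $\sup|q_j|+\sum E_j$ by the right side of the asserted estimate. The recursion then shows that the tails of $\sum E_j$ tend to zero uniformly in $y$. Hence the averages of $\nabla w$ over $V_{\rho_j}$ converge uniformly in $y$, which proves both continuity and the bound.
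\end{proof}

\begin{thebibliography}{99}

\bibitem{bll} J.G. Bao, H.G. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015), 307--351.

\bibitem{bll2} J.G. Bao, H.G. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients in dimensions greater than two, Adv. Math. 305 (2017), 298--338.

\bibitem{cl} Y. Chen and H.G. Li, Estimates and asymptotics for the stress concentration between closely spaced stiff $C^{1,\gamma}$ inclusions in linear elasticity, J. Funct. Anal. 281 (2021); arXiv:1912.06238.

\bibitem{dek} H. Dong, L. Escauriaza and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II, arXiv:1704.01520.

\bibitem{dx} H. Dong and L. Xu, Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions, arXiv:2601.09435.

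\bibitem{dy} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{hz} X. Hao and Z. Zhao, Gradient asymptotics of solutions to the Lam\'e systems in the presence of two nearly touching $C^{1,\gamma}$-inclusions in all dimensions, arXiv:2109.05063.

\bibitem{hjl} Y. Hou, H. Ju and H.G. Li, The convexity of inclusions and gradient's concentration for Lam\'e systems with partially infinite coefficients, arXiv:1802.01412.

\bibitem{ky} H. Kang and S. Yu, Quantitative characterization of stress concentration in the presence of closely spaced hard inclusions in two-dimensional linear elasticity, Arch. Ration. Mech. Anal. 232 (2019), 121--196.

\bibitem{li} H.G. Li, Lower bounds of gradient's blow-up for the Lam\'e system with partially infinite coefficients, arXiv:1811.03453.

\bibitem{llby} H.G. Li, Y.Y. Li, E.S. Bao and B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions, Quart. Appl. Math. 72 (2014), 589--596.

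\bibitem{lx} H.G. Li and L. Xu, Asymptotics of the stress concentration in high-contrast elastic composites, arXiv:2004.06310.

\bibitem{yli} Y.Y. Li, On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients, arXiv:1605.00535.

\bibitem{ln} Y.Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{mz} C. Miao and Z. Zhao, Stress concentration factors for the Lam\'e system arising from composites, arXiv:2109.04271.

\end{thebibliography}

\end{document}
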